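\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lm}{\operatorname{L}\nolimits}

\begin{document}

\title{Topological partition relations for triples of countable ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the topological partition calculus of $\omega_1$ in exponent three. The relation
$\omega_1\to_{top}(\alpha,k)^3$ asserts that every red-blue coloring of the triples from $\omega_1$
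has a red-homogeneous subspace homeomorphic to $\alpha$ or a blue-homogeneous set of $k$ points.
Caicedo and Hilton asked whether it holds for all countable $\alpha$ and all finite $k$.

We prove in $\mathsf{ZFC}$ that it does not. It fails for $\alpha=\omega^{\omega\cdot2}\cdot2+1$ and
all sufficiently large finite $k$, so Schipperus's topological Baumgartner-Hajnal theorem has no
analogue for triples. In the other direction, we prove that the relation holds for all
$\alpha<\omega^2$ and all finite $k$.

The counterexample is defined explicitly from a ladder system, using walks and oscillations. The
positive result uses elementary submodels and iterated ultrafilter limits.
\end{abstract}

\maketitle

\section{Introduction}

Baumgartner and Hajnal \cite{BH} proved that every finite coloring of the pairs from $\omega_1$ has
homogeneous sets of every countable order type. Schipperus \cite{Sch} showed that these sets can be
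taken to be closed. We ask how much of this survives when pairs are replaced by triples. Ordinals
carry the order topology throughout, and our notation follows Caicedo and Hilton \cite{CH}.

\begin{definition}
A \emph{closed copy} of an ordinal $\alpha$ is a set of ordinals that has order type $\alpha$ and is
closed in its supremum. We write
\[\omega_1\to_{cl}(\alpha_0,\dots,\alpha_r)^3\]
if for every $c:[\omega_1]^3\to\{0,\dots,r\}$ there are $i\le r$ and a closed copy
$X\subseteq\omega_1$ of $\alpha_i$ such that $c$ is constantly $i$ on $[X]^3$. The relations
$\to_{top}$ and $\to$ are defined in the same way, with $X$ required instead to be homeomorphic to
$\alpha_i$, or just to have order type $\alpha_i$. With two colors, $0$ is red and $1$ is blue.
\end{definition}

For triples one has to consider unbalanced relations, because
$\omega_1\not\to(\omega+2,\omega)^3$ \cite{Jo00}. Also $\omega_1\not\to(\omega_1,4)^3$ \cite{Haj}.
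This leaves the conjecture, which goes back to Erd\H{o}s and Rado \cite{ER}, that
$\omega_1\to(\alpha,k)^3$ for all countable $\alpha$ and finite $k$. Milner and Prikry \cite{MP} proved
$\omega_1\to(\omega+m,4)^3$ for finite $m$. The best published result that we know of is Jones's
theorem that $\omega_1\to(\omega\cdot2+1,k)^3$ for all finite $k$ \cite{Jo18}.

On the topological side, the ordinal $\omega+1$ is understood in every finite exponent (see the
introduction of \cite{CH}). Later work on closed partition relations, such as \cite{Mer,KS,DGKST},
has dealt with pairs. Caicedo and Hilton end their paper by asking for the topological form of the
conjecture \cite[Question 11.4]{CH}: does
\[\omega_1\to_{top}(\alpha,k)^3\]
hold for every countable $\alpha$ and every finite $k$?

\subsection{Our results}

Our main result answers this question in the negative, in $\mathsf{ZFC}$.

\begin{theorem*}
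$\omega_1\not\to_{cl}(\omega^{\omega\cdot2}+2,4,4,4,4,4)^3$. Consequently there is a finite $k$ such that
\[\omega_1\not\to_{cl}(\omega^{\omega\cdot2}+2,k)^3\qquad\text{and}\qquad
\omega_1\not\to_{top}(\omega^{\omega\cdot2}\cdot2+1,k)^3.\]
\end{theorem*}

This is Theorem \ref{thm:main} together with Corollary \ref{cor:main}. We fix a ladder system on
$\omega_1$ and define five families of triples, none of which contains all the triples from a
four-element set. If a large closed set $X$ avoids the first four families, then at some point $w\in X$
of infinite Cantor-Bendixson rank the ladders of the nearby points of $X$ converge to the ladder of
$w$. The fifth family meets every closed set that has such a point and some point above it.

The paper is organized as follows. Section \ref{sec:prelim} collects what we need about ladders and
walks. Section \ref{sec:families} introduces the five families. Section \ref{sec:converge} deals with
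points at which the ladders converge, and Section \ref{sec:main} finds such a point and proves the main
theorem.

In Section \ref{sec:positive} we show that no counterexample exists below $\omega^2$. This is Theorem
\ref{thm:positive}:

\begin{theorem*}
If $m$ and $k$ are positive integers, then $\omega_1\to_{cl}(\omega\cdot m+1,k)^3$.
\end{theorem*}

The case $m=2$ is the closed version of Jones's theorem. Section \ref{sec:questions} lists some
questions that we leave open.

Walks, the function $\rho$ and the use of oscillation to define colorings are due to Todorcevic
\cite{To87,To07}. Our first family is a standard device in the style of Sierpi\'nski (compare
\cite{Haj}). Classifying pairs by how two finite sequences interlace, and building homogeneous sets by
extending several sequences in turn, are ideas familiar from Larson's work on $\omega^\omega$
\cite{Lar}. Elementary submodels are used to build closed homogeneous sets in \cite{Sch}.

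\section{Preliminaries}\label{sec:prelim}

All arithmetic on ordinals is ordinal arithmetic. We write $X^{(\gamma)}$ for the $\gamma$-th
Cantor-Bendixson derivative of $X$. Let $\Lambda$ be the set of nonzero countable limit ordinals. The
map $\xi\mapsto\omega\cdot(1+\xi)$ is an increasing continuous bijection from $\omega_1$ onto
$\Lambda$. So to refute a closed partition relation for $\omega_1$ it is enough to color
$[\Lambda]^3$.

For each $\beta\in\Lambda$ fix a \emph{ladder}
\[C_\beta=\{C_\beta(0)<C_\beta(1)<\cdots\}\]
cofinal in $\beta$, and put $C_{\beta+1}=\{\beta\}$ for all $\beta<\omega_1$. For $\alpha<\beta$ let
\[n(\alpha,\beta)=|C_\beta\cap\alpha|.\]
This is finite and nondecreasing in $\alpha$. If $\beta\in\Lambda$, it tends to infinity as $\alpha$
tends to $\beta$.

For distinct $x,y\in\Lambda$, let $\Delta(x,y)$ be the least $i$ with $C_x(i)\ne C_y(i)$, and write
$x\prec y$ if $C_x(i)<C_y(i)$ for this $i$. Thus $\prec$ is the lexicographic order of the ladders.
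If $y$ lies between $x$ and $z$ in this order, then
\begin{equation}\label{eq:delta}
\Delta(x,z)=\min\{\Delta(x,y),\Delta(y,z)\}.
\end{equation}

We use Todorcevic's function $\rho$, defined by $\rho(\alpha,\alpha)=0$ and, for $\alpha<\beta$,
\[\rho(\alpha,\beta)=\max\bigl(\{n(\alpha,\beta),\ \rho(\alpha,\min(C_\beta\setminus\alpha))\}
\cup\{\rho(\xi,\alpha)\mid\xi\in C_\beta\cap\alpha\}\bigr).\]
Only the following properties are needed; see \cite[Section 2]{To87} or \cite[Section 3.1]{To07}.

\begin{fact}[Todorcevic]
Let $\alpha<\beta<\gamma<\omega_1$.
\begin{enumerate}[$(\rho1)$]
\item $n(\alpha,\beta)\le\rho(\alpha,\beta)<\omega$.
\item For each $j<\omega$, the set $\{\xi<\beta\mid\rho(\xi,\beta)\le j\}$ is finite.
\item $\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}$.
\item $\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}$.
\end{enumerate}
\end{fact}

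For $\alpha\le\beta$, the \emph{walk} from $\beta$ to $\alpha$ is the sequence
$\beta=\beta_0>\beta_1>\dots>\beta_r=\alpha$ given by $\beta_{j+1}=\min(C_{\beta_j}\setminus\alpha)$.
Let $\Tr(\alpha,\beta)=\{\beta_0,\dots,\beta_r\}$, and let
\[\Sigma(\alpha,\beta)=\{n(\alpha,\beta_0)+\dots+n(\alpha,\beta_j)\mid j<r\}.\]
The next observation is standard.

\begin{lemma}\label{lem:walk}
Let $\beta\in\Lambda$ and $\gamma\ge\beta$. For all sufficiently large $\alpha<\beta$, the walk from
$\gamma$ to $\alpha$ is the walk from $\gamma$ to $\beta$ followed by the walk from $\beta$ to
$\alpha$, and $n(\alpha,\xi)=n(\beta,\xi)$ for every $\xi>\beta$ on it.
\end{lemma}

\begin{proof}
Take $\alpha$ above every element of the finite sets $C_\xi\cap\beta$, for
$\xi\in\Tr(\beta,\gamma)\setminus\{\beta\}$.
\end{proof}

\begin{definition}
For finite $a,b\subseteq\omega$, let $\osc(a,b)$ be the number of elements of $a$ that are
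immediately followed in $a\cup b$ by an element of $b$. For $x<y\le z<\omega_1$, let $\mu$ be the
least element of $\Tr(x,z)\cap\Tr(y,z)$, and put
\[\osc(x,y,z)=\osc(\Sigma(x,\mu),\Sigma(y,\mu)).\]
\end{definition}

A walk that passes through $\beta$ continues from there as the walk from $\beta$. Hence
\begin{equation}\label{eq:osc}
\osc(x,y,z)=\osc(x,y,\beta)\quad\text{whenever }\beta\in\Tr(x,z)\cap\Tr(y,z).
\end{equation}

\section{Five families of triples}\label{sec:families}

\begin{definition}\label{def:families}
Define $H_1,\dots,H_5\subseteq[\Lambda]^3$ as follows, where $x<y<z$.
\begin{enumerate}
\item $\{x,y,z\}\in H_1$ if $x\prec y$ and $z\prec y$.
\item $\{x,y,z\}\in H_2$ if $\max\{n(y,z),\rho(x,z)\}<n(x,y)$.
\item $\{x,y,z\}\in H_3$ if $n(x,z)\le\Delta(y,z)<\rho(x,z)<n(y,z)$.
\item $\{x,y,z\}\in H_4$ if $\Delta(x,y)$ and $\Delta(y,z)$ have a common value $i$, we have
$C_x(i)<C_y(i)<C_z(i)<x$, and
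\[\max\{\rho(C_x(i),x),\ \rho(C_z(i),x)\}<\rho(C_y(i),x).\]
\item $\{x,y,z\}\in H_5$ if
\begin{enumerate}[(a)]
\item $n(x,z)=n(y,z)<n(x,y)$,
\item $\min(C_y\setminus x)\in\Tr(x,z)$, and
\item $\osc(x,y,z)=n(y,z)+1$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:free}
None of $H_1,\dots,H_5$ contains all the triples from a set of four points.
\end{lemma}

\begin{proof}
Suppose that all triples from $x_1<x_2<x_3<x_4$ lie in the same family. We write $134$ for the triple
$\{x_1,x_3,x_4\}$, and so on.

\emph{The family $H_1$.} The triple $123$ gives $x_3\prec x_2$, while $234$ gives $x_2\prec x_3$.

\emph{The family $H_2$.} By $(\rho1)$ and $(\rho4)$,
\[n(x_1,x_2)\le\max\{\rho(x_1,x_4),\rho(x_2,x_4)\}.\]
The triple $124$ gives $\rho(x_1,x_4)<n(x_1,x_2)$, so $n(x_1,x_2)\le\rho(x_2,x_4)$. But $234$ and
$123$ give
\[\rho(x_2,x_4)<n(x_2,x_3)<n(x_1,x_2).\]

\emph{The family $H_3$.} The triples $134$, $124$ and $234$, in this order, give
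\[\Delta(x_3,x_4)<\rho(x_1,x_4)<n(x_2,x_4)\le\Delta(x_3,x_4).\]

\emph{The family $H_4$.} The four triples have the same index $i$, since each of them contains the
pair $\{x_1,x_2\}$ or the pair $\{x_3,x_4\}$, and $123$ and $234$ share the pair $\{x_2,x_3\}$. Put
$f_j=C_{x_j}(i)$, so that $f_1<f_2<f_3<f_4<x_1$. The triples $123$ and $134$ give
\[\rho(f_2,x_1)>\rho(f_3,x_1)>\rho(f_4,x_1).\]
By $(\rho3)$ for $f_2<f_4<x_1$ we get $\rho(f_2,f_4)\ge\rho(f_2,x_1)$. By $(\rho4)$ for
$f_3<f_4<x_1$ we get $\rho(f_3,f_4)\le\rho(f_3,x_1)$. Therefore
\[\rho(f_3,f_4)<\rho(f_2,f_4).\]
On the other hand, $234$ and $(\rho4)$ give
\[\rho(f_2,f_4)\le\max\{\rho(f_2,x_2),\rho(f_4,x_2)\}<\rho(f_3,x_2).\]
In particular $\rho(f_4,x_2)<\rho(f_3,x_2)$, so $(\rho3)$ for $f_3<f_4<x_2$ gives
$\rho(f_3,x_2)\le\rho(f_3,f_4)$. Thus $\rho(f_2,f_4)<\rho(f_3,f_4)$, a contradiction.

\emph{The family $H_5$.} By (a) for $123$ we have $n(x_1,x_3)=n(x_2,x_3)$. So the walks from $x_3$ to
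$x_1$ and to $x_2$ take the same first step,
\[\beta=\min(C_{x_3}\setminus x_1)=\min(C_{x_3}\setminus x_2).\]
By (b) for $134$ and $234$, the point $\beta$ also lies on the walks from $x_4$ to $x_1$ and to
$x_2$. Hence \eqref{eq:osc} gives
\[\osc(x_1,x_2,x_3)=\osc(x_1,x_2,\beta)=\osc(x_1,x_2,x_4).\]
Now (c) for $123$ and $124$ gives $n(x_2,x_3)=n(x_2,x_4)$. But (a) for $234$ says that
$n(x_2,x_4)<n(x_2,x_3)$.
\end{proof}

\section{Points at which the ladders converge}\label{sec:converge}

Let $X\subseteq\Lambda$ and let $w$ be a limit point of $X$. We say that \emph{the ladders of $X$
converge at $w$} if $\Delta(y,w)$ tends to infinity as $y\in X\cap w$ tends to $w$. When this
happens, a point of $X$ close to $w$ walks to a given smaller ordinal by the same steps as $w$ does.
This will give clause (b) in the definition of $H_5$. Infinite rank at $w$ will let us prescribe the
oscillation.

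\begin{lemma}\label{lem:converge}
Let $X\subseteq\Lambda$ and $w\in X^{(\omega)}$. Suppose that the ladders of $X$ converge at $w$, and
that $X$ has a point $z>w$. Then $[X]^3\cap H_5\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $p=n(w,z)+1$ and $x_0=y_0=w$. We choose $x_1,y_1,x_2,y_2,\dots,x_p,y_p$, in this order, with
\[x_j,y_j\in X^{(p-j)},\qquad x_j<x_{j-1},\qquad y_j<y_{j-1}.\]
Both $x_{j-1}$ and $y_{j-1}$ are limits of points of $X^{(p-j)}$. So we may take each new point as
close as we like to its predecessor, and we impose three requirements.
\begin{enumerate}[(i)]
\item The conclusion of Lemma \ref{lem:walk} holds for $(\alpha,\beta,\gamma)=(x_j,x_{j-1},z)$ and for
$(\alpha,\beta,\gamma)=(y_j,y_{j-1},z)$.
\item The number $n(x_j,x_{j-1})$ exceeds $p$ and all elements of the sets $\Sigma(u,w)$, for $u$
chosen before $x_j$. The same holds for $n(y_j,y_{j-1})$ and the points chosen before $y_j$.
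\item Once $x_1$ is chosen, put $m=n(x_1,w)$, and fix $\lambda$ with $C_w(m)\le\lambda<w$ such that
$\Delta(y,w)>m$ for all $y\in X\cap(\lambda,w)$. All the $y_j$ are chosen above $\lambda$.
\end{enumerate}
Let $x=x_p$ and $y=y_p$. Then $x\le x_1\le C_w(m)<y<w<z$. We check that $\{x,y,z\}\in H_5$.

By (i), the walks from $z$ to $x$ and to $y$ both pass through $w$, and
\[n(x,z)=n(y,z)=n(w,z)=p-1,\qquad n(x,w)=m.\]
By (iii), the ladders $C_y$ and $C_w$ have the same first $m+1$ elements. Therefore $n(x,y)=m$, which
exceeds $p$ by (ii). This proves (a). For the same reason $\min(C_y\setminus x)=C_w(m)$. This is the
step that follows $w$ on the walk from $z$ to $x$, which proves (b).

Since $C_w(m)<y$, the least common point of the two walks from $z$ is $w$. By (i), the set
$\Sigma(x_j,w)$ is obtained from $\Sigma(x_{j-1},w)$ by adding a nonempty set $A_j$ of numbers, all of
them at least $n(x_j,x_{j-1})$. Likewise $\Sigma(y_j,w)$ is obtained from $\Sigma(y_{j-1},w)$ by
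adding a nonempty set $B_j$ of numbers, all of them at least $n(y_j,y_{j-1})$. By (ii),
\[A_1<B_1<A_2<B_2<\dots<A_p<B_p.\]
Hence $\osc(x,y,z)=p=n(y,z)+1$, which proves (c).
\end{proof}

\section{The counterexample}\label{sec:main}

It remains to show that the first four families force the ladders to converge at some point of
infinite rank.

\begin{lemma}\label{lem:force}
Let $X\subseteq\Lambda$ be a closed copy of $\omega^{\omega\cdot2}+2$ such that $[X]^3$ is disjoint
from $H_1\cup H_2\cup H_3\cup H_4$. Then the ladders of $X$ converge at some point
$w\in X^{(\omega)}$.
\end{lemma}

\begin{proof}
Let $\delta<z^*$ be the last two points of $X$, and let $\eta$ be the least limit point of $X$.

\emph{Step 1: a monotone tail.} Suppose that $x<y$ are points of $X\cap\delta$ with $x\prec y$. Since
$X$ avoids $H_1$, we have $y\prec z$ for every $z\in X$ above $y$. For the same reason, $z\prec z'$
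whenever $y<z<z'$ are in $X$. If there is no such pair $x<y$, then $\prec$ reverses the order of
$X\cap\delta$. In either case there is a nonempty final segment $Y$ of $X\cap\delta$, lying above
$\eta$, on which $\prec$ agrees with $<$ or with $>$. This $Y$ is a closed copy of
$\omega^{\omega\cdot2}$, so
\[W=Y^{(\omega)}\]
has order type $\omega^\omega$. Assume, towards a contradiction, that the ladders of $X$ converge at no
point of $W$.

Let $w\in W$. By \eqref{eq:delta}, $\Delta(y,w)$ is a nondecreasing function of $y\in Y\cap w$. By our
assumption it is bounded, and so it is eventually equal to its maximum, which we call $i(w)$.

\emph{Step 2: the ladders separate below $\eta$.} We claim that
\begin{equation}\label{eq:low}
C_w(i(w))<\eta\quad\text{for all }w\in W.
\end{equation}
Otherwise $n(x,w)\le i(w)$ for all $x<\eta$. The set $X\cap\eta$ is infinite, so by $(\rho2)$ it
contains a point $x$ with $\rho(x,w)>i(w)$. Choose $y\in Y\cap w$ so close to $w$ that
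$\Delta(y,w)=i(w)$ and $n(y,w)>\rho(x,w)$. Then
\[n(x,w)\le\Delta(y,w)<\rho(x,w)<n(y,w),\]
so $\{x,y,w\}\in H_3$. This is impossible, because $x$, $y$ and $w$ all belong to $X$.

\emph{Step 3: a uniform bound.} Put $K=\max\{n(\delta,z^*),\rho(\eta,z^*)\}$. For $w\in W$ the triple
$\{\eta,w,z^*\}$ is not in $H_2$, and so
\[n(\eta,w)\le\max\{n(w,z^*),\rho(\eta,z^*)\}\le K.\]
By \eqref{eq:low} we have $i(w)<n(\eta,w)$. Also $\Delta(w',w)\le i(w)$ for all $w'<w$ in $W$.
Therefore
\begin{equation}\label{eq:bound}
\Delta(w',w)<K\quad\text{and}\quad C_w(\Delta(w',w))<\eta\qquad\text{whenever }w'<w\text{ are in }W.
\end{equation}

\emph{Step 4: a triple in $H_4$.} For $i\le K$, call two points of $W$ \emph{$i$-equivalent} if their
ladders have the same first $i$ elements. By Step 1 the $i$-classes are intervals of $W$. There is only
one $0$-class, and by \eqref{eq:bound} the $K$-classes are singletons.

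Suppose that for every $i<K$, the $(i+1)$-classes inside each $i$-class are arranged in order type at
most $\omega$. Then downward induction on $i$ shows that every $i$-class has order type at most
$\omega^{K-i}$. This is absurd, as $W$ has order type $\omega^\omega$. Hence there are $i<K$ and points
\[y_0<y_1<y_2<\dots<z\]
of $W$, any two of which have $\Delta$ equal to $i$. The $i$-th elements of their ladders are distinct
and, by Step 1, they form a monotone sequence. An infinite sequence of ordinals cannot decrease, so
\[C_{y_0}(i)<C_{y_1}(i)<C_{y_2}(i)<\dots<C_z(i)<\eta<y_0,\]
where $C_z(i)<\eta$ comes from \eqref{eq:bound}. Put $x=y_0$. By $(\rho2)$ there is $j\ge1$ such that
\[\rho(C_{y_j}(i),x)>\max\{\rho(C_x(i),x),\ \rho(C_z(i),x)\}.\]
Then $\{x,y_j,z\}\in H_4$, which is the desired contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
$\omega_1\not\to_{cl}(\omega^{\omega\cdot2}+2,4,4,4,4,4)^3$.
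\end{theorem}

\begin{proof}
Color a triple from $\Lambda$ by the least $i$ such that it lies in $H_i$, and by $0$ if there is no
such $i$. By Lemma \ref{lem:free}, no set of four points is homogeneous in a nonzero color.

Suppose that $X\subseteq\Lambda$ is a $0$-homogeneous closed copy of $\omega^{\omega\cdot2}+2$. By
Lemma \ref{lem:force}, the ladders of $X$ converge at some $w\in X^{(\omega)}$. The largest point of
$X$ is isolated, so it lies above $w$. By Lemma \ref{lem:converge}, some triple from $X$ lies in $H_5$,
a contradiction.
\end{proof}

\begin{corollary}\label{cor:main}
Let $k$ be a positive integer such that every $5$-coloring of $[k]^3$ has a homogeneous set of four
points. Then
\[\omega_1\not\to_{cl}(\omega^{\omega\cdot2}+2,k)^3\qquad\text{and}\qquad
\omega_1\not\to_{top}(\omega^{\omega\cdot2}\cdot2+1,k)^3.\]
\end{corollary}

Such a $k$ exists by the finite Ramsey theorem.

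\begin{proof}
For the first relation, merge the five nonzero colors of Theorem \ref{thm:main} into blue. For the
second, recall that for $\gamma>0$ and $0<m<\omega$, every subspace of an ordinal that is homeomorphic
to $\omega^\gamma\cdot m+1$ contains a closed copy of $\omega^\gamma\cdot m+1$ (Baumgartner \cite{Bau}
and Hilton \cite{Hil}; see \cite[Theorem 2.2]{CH}). A closed copy of
$\omega^{\omega\cdot2}\cdot2+1$ has a closed copy of $\omega^{\omega\cdot2}+2$ as an initial segment.
\end{proof}

\begin{remark}
Step 2 of Lemma \ref{lem:force} depends on the limit point $w$ being a member of $X$. For this reason
the argument does not decide the classical relation $\omega_1\to(\alpha,k)^3$.
\end{remark}

\section{Ordinals less than $\omega^2$}\label{sec:positive}

In this section we show that the question of Caicedo and Hilton has a positive answer for small
ordinals.

\begin{theorem}\label{thm:positive}
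If $m$ and $k$ are positive integers, then $\omega_1\to_{cl}(\omega\cdot m+1,k)^3$. In particular,
$\omega_1\to_{top}(\alpha,k)^3$ for all $\alpha<\omega^2$.
\end{theorem}

Assume that $k\ge4$, and fix $c:[\omega_1]^3\to\{0,1\}$ with no blue-homogeneous set of $k$ points. We
write $c(x,y,z)$ for the color of $\{x,y,z\}$ if $x<y<z$, and put $c(x,y,z)=0$ otherwise. Let $N$ be an
integer, large in terms of $m$ and $k$. The integers $0,\dots,N$ will be called \emph{levels}.

We define clubs $\omega_1=E_0\supseteq E_1\supseteq\dots\supseteq E_N$ and sequences of ultrafilters
$U^a=\langle U^a_v\mid v\in E_a\rangle$ for $1\le a\le N$. Suppose this has been done below $a$. Let
$E_a\subseteq E_{a-1}$ be a club consisting of ordinals of the form $v=M_v\cap\omega_1$, where $M_v$ is
a countable elementary submodel of a large $H(\theta)$ containing $c$ and all the clubs and sequences
defined so far. If $S\in M_v$ and $v\in S\subseteq\omega_1$, then $S\cap v$ is unbounded in $v$. So
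there is an ultrafilter $U^a_v$ on $v$ that contains all these sets $S\cap v$. In particular, it
contains $E_{a-1}\cap v$ and every nonempty final segment of $v$.

For $v\in E_a$ and $\varphi:\omega_1\to\{0,1\}$, write $\Lm^{a,a-1}_{x\to v}\varphi(x)$ for the limit
of $\varphi$ along $U^a_v$. For $b<a-1$ put
\[\Lm^{a,b}_{x\to v}\varphi(x)=\Lm^{a,a-1}_{u\to v}\Lm^{a-1,b}_{x\to u}\varphi(x).\]
Thus $\Lm^{a,b}_{x\to v}$ is the limit along an ultrafilter that contains $E_b\cap v$ and every
nonempty final segment of $v$. For $v\notin E_a$ we give it the value $0$. A \emph{term} is an
expression obtained from $c$ by applying finitely many of these limits. Its \emph{level} is the largest
level that occurs in it, or $0$ if there is none. We have two rules, for $v\in E_a$.
\begin{itemize}
\item \emph{Merging.} If $a>b>d$ and $\varphi$ does not depend on $u$, then
\[\Lm^{a,b}_{u\to v}\Lm^{b,d}_{x\to u}\varphi(x)=\Lm^{a,d}_{x\to v}\varphi(x).\]
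\item \emph{Erasing.} If $a>b$ and $\varphi(x)$ is a term of level at most $b$, whose other free
variables are given values below $v$, then
\[\Lm^{a,b}_{x\to v}\varphi(x)=\varphi(v).\]
\end{itemize}
Merging is immediate from the definition. For erasing, note that $\varphi$ belongs to the model $M_v$
used at level $a$. So $U^a_v$-almost every $u$ lies above the parameters and satisfies
$\varphi(u)=\varphi(v)$. Now use induction on $a-b$.

Fix $w\in E_N$. Starting from $w$, we shall choose points one at a time. A \emph{move} of type $(a,b)$
from an available point $v\in E_a$ chooses a point $x\in E_b\cap v$ subject to two conditions. First,
$x$ exceeds all previously chosen points below $v$. Second,
\[\varphi(x)=\Lm^{a,b}_{u\to v}\varphi(u)\]
for every term $\varphi$ with at most $k+6$ limits whose parameters are among $w$ and the previously
chosen points. These are finitely many requirements, each satisfied by almost every $x$. In all our
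constructions, at most $k+6$ moves are needed to reach any three given points from $w$. It follows by
induction that \emph{the color of a triple of chosen points is the iterated limit of $c$ along the
moves leading to those points, taken in the order in which the moves were made}.

We shall reduce every such limit to one of the following five.
\begin{align*}
&\text{(i)}&&\Lm^{s,b}_{x\to w}\Lm^{s',b'}_{y\to w}c(x,y,w),&&s\ge s'>b'\ge b;\\
&\text{(ii)}&&\Lm^{s,a}_{u\to w}\Lm^{s',b'}_{y\to w}\Lm^{a,b}_{x\to u}c(x,y,w),&&s\ge s'>b'>a>b;\\
&\text{(iii)}&&\Lm^{s,a}_{u\to w}\Lm^{s',a'}_{v\to w}\Lm^{a,b}_{x\to u}\Lm^{a',b'}_{y\to v}c(x,y,w),
&&s\ge s'>a'>b'>a>b;\\
&\text{(iv)}&&\Lm^{s,a}_{u\to w}\Lm^{a,b}_{x\to u}\Lm^{a,b}_{y\to u}c(x,y,w),&&s>a>b;\\
&\text{(v)}&&\Lm^{s,a}_{y\to w}\Lm^{a,b}_{x\to y}c(x,y,w),&&s>a>b.
\end{align*}
Since $N$ is large, Ramsey's theorem gives a set $I$ of $3k+2m$ levels on which the value of each of
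(i)--(v) depends only on the order relations, including equalities, among its levels. From now on all
levels are taken from $I$.

\begin{lemma}\label{lem:red}
The limits \textup{(i)--(v)} are all red.
\end{lemma}

\begin{proof}
In each case we choose $x_1<\dots<x_k$ such that all their triples have the value in question. That
value therefore cannot be blue. Let $i<j<l$ range over $\{1,\dots,k\}$.

For (i)--(iii), take levels $b_1<a_1<b_2<a_2<\dots<b_k<a_k$. Above these take levels
$s_1,\dots,s_k$, all equal if $s=s'$ and strictly decreasing if $s>s'$. In case (i) with $b=b'$,
replace all the $b_t$ by $b_1$.

For (i), choose $x_1,\dots,x_k$ in this order, with $x_t$ given by a move of type $(s_t,b_t)$ from $w$.
In the limit for $\{x_i,x_j,x_l\}$, erase the last move. What remains is (i).

For (ii) and (iii), first choose $u_1,\dots,u_k$ in this order, with $u_t$ given by a move of type
$(s_t,a_t)$ from $w$. Then choose each $x_t$ by a move of type $(a_t,b_t)$ from $u_t$. Do this in
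decreasing order of $t$ for (ii), and in increasing order for (iii). In the limit for
$\{x_i,x_j,x_l\}$, erase the move to $x_l$ and then the move to $u_l$. This is allowed because the
remaining later moves have level at most $a_j<b_l$, and the parameters almost always lie below $u_l$.
In case (iii) we are left with (iii). In case (ii) the moves to $u_j$ and $x_j$ are now consecutive,
and merging them gives (ii).

For (iv), take levels $b<a_2<\dots<a_k<a_{k+1}$ and put $u_{k+1}=w$. For $t=k,\dots,2$ choose $u_t$ by
a move of type $(a_{t+1},a_t)$ from $u_{t+1}$. Next choose $x_1$ by a move of type $(a_2,b)$ from
$u_2$. Finally, for $t=2,\dots,k$, choose $x_t$ by a move of type $(a_t,b)$ from $u_t$. In the limit
for $\{x_i,x_j,x_l\}$, erase the move to $x_l$, and then the moves leading from $w$ to $u_l$. Merge the
moves from $u_l$ to $u_j$, and also those from $u_j$ to $x_i$. The result is (iv), with levels
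$a_l>a_j>b$.

For (v), take levels $a_1<\dots<a_{k+1}$ and put $x_{k+1}=w$. For $t=k,\dots,1$ choose $x_t$ by a move
of type $(a_{t+1},a_t)$ from $x_{t+1}$. Erasing the moves from $w$ to $x_l$ and merging gives (v), with
levels $a_l>a_j>a_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Take levels $b_1<a_1<\dots<b_m<a_m<s$. Choose $v_1<\dots<v_m$ in this order, with $v_i$ given by a move
of type $(s,a_i)$ from $w$. Then, in $\omega$ further steps, choose for each $i$ an increasing sequence
$S_i$ by moves of type $(a_i,b_i)$ from $v_i$, making sure that $S_i$ is cofinal in $v_i$. The
\emph{blocks} $S_i\cup\{v_i\}$ together form a closed copy of $\omega\cdot m+1$. Let $x<y<z$ be points
of this set. By Lemma \ref{lem:red} it is enough to reduce their color to one of (i)--(v).

Suppose first that $z$ lies in a later block than $y$. Erase the one or two moves leading to $z$, the
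later one first. This replaces $z$ by $w$.
\begin{itemize}
\item If $x$ and $y$ lie in the same block $S_i\cup\{v_i\}$, we get (iv) when $y\in S_i$ and (v) when
$y=v_i$.
\item Otherwise let $x$ lie in block $i$ and $y$ in block $j>i$. If $x=v_i$, we get (i) after merging.
If $x\in S_i$, we get (iii) when $y$ was chosen after $x$, and otherwise we get (ii) after merging.
\end{itemize}

Now suppose that $y$ and $z$ lie in the same block $j$, so that $y\in S_j$. If $z\in S_j$, then it was
chosen after $y$, and erasing its move replaces it by $v_j$. Next erase the move from $w$ to $v_j$,
which is allowed because the later moves have level at most $a_j$. Now the third point is $w$, and $y$
is reached by a move of type $(a_j,b_j)$ from $w$. If $x$ was chosen before $y$, we get (i), after
merging if necessary. Otherwise $x\in S_i$ for some $i<j$, and we get (ii).
\end{proof}

\section{Questions}\label{sec:questions}

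The integer $k$ in Corollary \ref{cor:main} is a Ramsey number for five colors, and we have not tried
to make it small. The union of our five families may contain all the triples from some set of four
points, so the first nontrivial value of $k$ remains open.

\begin{question}
Does $\omega_1\to_{top}(\alpha,4)^3$ hold for every countable ordinal $\alpha$?
\end{question}

Let $\alpha_0$ be the least ordinal such that $\omega_1\not\to_{cl}(\alpha_0,k)^3$ for some finite
$k$. We have shown that $\omega^2\le\alpha_0\le\omega^{\omega\cdot2}+2$.

\begin{question}
What is $\alpha_0$? In particular, does $\omega_1\to_{cl}(\omega^m+1,k)^3$ hold for all finite $m$ and
$k$?
\end{question}

Finally, our coloring relies on every countable limit ordinal having a ladder of type $\omega$, and on
the finiteness property $(\rho2)$.

\begin{question}
Can one prove in $\mathsf{ZFC}$ that some ordinal $\beta$ satisfies $\beta\to_{top}(\alpha,k)^3$ for
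all countable $\alpha$ and all finite $k$?
\end{question}

\end{document}
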